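\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\spnewtheorem{clm}{Claim}{\itshape}{\rmfamily}
\newcommand{\cub}{\mathrm{cub}}
\newcommand{\boxi}{\mathrm{box}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}

\begin{document}
\title{Cubicity, Boxicity and the Growth Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{boxicity} $\boxi(G)$ of a graph $G$ is the least dimension in which $G$ is an intersection graph of axis-parallel boxes. The \emph{cubicity} $\cub(G)$ is the least dimension in which the boxes can be taken to be unit cubes. Define the \emph{growth rate} $\rho(G)$ as the least $\rho$ such that no ball of radius $r\ge1$ in $G$ contains an independent set with more than $(2r)^\rho$ vertices. Both $\boxi(G)$ and $\rho(G)$ are easy lower bounds for $\cub(G)$.

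We show that these are the only obstructions: a class of graphs has bounded cubicity if and only if it has bounded boxicity and bounded growth rate. Moreover, we determine the dependence up to absolute constants. The largest cubicity of a graph with boxicity at most $b$ and growth rate at most $\rho$, where $\rho\ge1$, is $\Theta(\rho)$ for $b\le2$ and $\Theta(b\rho\log(2+\rho/\log b))$ for $b\ge3$.

We also show that the growth rate determines the cubicity up to a constant factor in every proper minor-closed class. Hence the cubicity of planar graphs, graphs of bounded treewidth and rectangle intersection graphs can be estimated within a constant factor in polynomial time.
\end{abstract}

\section{Introduction}
All graphs are finite and simple, and $\log$ denotes the logarithm to the base~2. A \emph{box} in $\reals^d$ is a product of $d$ closed intervals, and it is a \emph{cube} if all of them have length~1. The \emph{boxicity} $\boxi(G)$ of a graph $G(V,E)$ is the least positive integer $d$ for which $G$ is the intersection graph of a family of boxes in $\reals^d$. The \emph{cubicity} $\cub(G)$ is defined in the same way with cubes. Both parameters are due to Roberts \cite{Roberts}. Neither can be approximated within a factor $|V|^{1-\epsilon}$ in polynomial time unless NP${}={}$ZPP \cite{CLN}. Boxicity is bounded on many natural classes. For example, it is at most 3 for planar graphs \cite{Thomassen} and $O(t^2\log t)$ for graphs without a $K_t$ minor \cite{EW}. Cubicity is unbounded even on stars.

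It is therefore natural to ask what makes the cubicity of a graph larger than its boxicity. Chandran and Mathew \cite{CM} proved that $\cub(G)\le\boxi(G)\ceil{\log|V|}$. Adiga and Chandran \cite{AC} replaced $|V|$ by the independence number $\alpha$. They also answered the question for boxicity 1: an interval graph satisfies
\[
\ceil{\log\psi}\le\cub(G)\le\ceil{\log\psi}+2,
\]
where the \emph{claw number} $\psi$ is the largest number of leaves of an induced star. Chandran, Mathew and Rajendraprasad \cite{CMR} showed that $\cub(G)\le2\ceil{\log\chi}\boxi(G)+\chi\ceil{\log\alpha}$, where $\chi$ is the chromatic number. The general bounds above can exceed the cubicity by an arbitrary factor, as long paths and large grids show.

In the other direction, a volume argument \cite{CMO} gives $\cub(G)\ge\log\alpha/\log(\mathrm{diam}(G)+1)$. The authors of \cite{CMR} considered whether cubicity is bounded by a function of this quantity and the boxicity. They noted that it is not, since attaching a long path destroys the volume bound. We show that the answer becomes positive when the volume argument is applied to every ball. Let $B(v,r)$ be the set of vertices at distance at most $r$ from $v$.

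\begin{definition}
For a positive integer $r$, let $\alpha_r(G)$ be the largest size of an independent set contained in a ball $B(v,r)$. The \textbf{growth rate} of $G$ is
\[
\rho(G)=\max_{r\ge1}\frac{\log\alpha_r(G)}{\log(2r)}.
\]
\end{definition}

Note that $\alpha_1(G)=\psi$ (we put $\psi=1$ if $G$ has no edges). Thus the term $r=1$ is the claw number bound. We always have $\max\{\boxi(G),\rho(G)\}\le\cub(G)$; see Lemma~\ref{lem:volume}. Our main result is a sharp converse.

\begin{theorem}\label{thm:main}
For an integer $b\ge1$ and a real number $\rho\ge1$, let $F(b,\rho)$ be the supremum of $\cub(G)$ over all graphs $G$ with $\boxi(G)\le b$ and $\rho(G)\le\rho$. Then
\[
F(b,\rho)=
\begin{cases}
\Theta(\rho), & \text{if } b\le2,\\[1mm]
\Theta\!\left(b\rho\log\left(2+\dfrac{\rho}{\log b}\right)\right), & \text{if } b\ge3,
\end{cases}
\]
where the implied constants are absolute. In particular, a class of graphs has bounded cubicity if and only if it has bounded boxicity and bounded growth rate.
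\end{theorem}

The closest earlier result is that of Babu, Basavaraju, Chandran, Rajendraprasad and Sivadasan \cite{Babu}. They showed that, for trees, the volume bound over balls is correct up to a constant factor. We extend this to all proper minor-closed classes and to all graphs of boxicity 2, which gives constant factor approximations for these graphs (see the end of Section~\ref{sec:upper}). By Theorem~\ref{thm:main}, the volume bound can be off by an unbounded factor for boxicity 3.

The proof in \cite{Babu} adapts methods that Krauthgamer and Lee \cite{KL} developed for another parameter, the intrinsic dimension. It is pointed out in \cite{Babu} that this parameter is incomparable with cubicity. We show in Theorem~\ref{thm:dim} that the two are nevertheless closely related once boxicity is taken into account. Together with \cite{KL}, this quickly gives $F(b,\rho)=O(b\rho\log(2\rho))$. Most of the work lies in finding the exact dependence on $b$. For the lower bound we construct sparse graphs of boxicity at most $b$ and cubicity $\Omega(b\log|V|)$.

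\subsection{Some Basic Tools and Known Results}
\begin{definition}
A \textbf{coordinate} for $G$ is a function $\Pi:V\to\reals$ with $|\Pi(u)-\Pi(v)|\le1$ for every edge $uv$. It \textbf{separates} $u$ and $v$ if $|\Pi(u)-\Pi(v)|>1$.
\end{definition}
A coordinate describes an indifference (unit interval) supergraph of $G$. Looking at the centres of the cubes, we see that $\cub(G)\le d$ if and only if there are $d$ coordinates such that every non-adjacent pair is separated by one of them.

\begin{lemma}[Roberts \cite{Roberts}]\label{lem:roberts}
We have $\boxi(G)\le b$ if and only if $E$ is the intersection of the edge sets of $b$ interval graphs on $V$. For $k\ge1$, the star with $2^k$ leaves has boxicity $1$ and cubicity $k$. For $b\ge2$, the complete $b$-partite graph with parts of size $2^k$ has boxicity $b$ and cubicity $bk$.
\end{lemma}

The next lemma is the volume argument of \cite{CMO}, applied to balls.

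\begin{lemma}\label{lem:volume}
If $\cub(G)=d$, then every ball of radius $r$ is covered by $(2r)^d$ cliques. Hence $\rho(G)\le\cub(G)$.
\end{lemma}
\begin{proof}
The centres of the cubes representing $B(v,r)$ lie in a translate of $[-r,r]^d$. This set is a union of $(2r)^d$ unit cubes, and the centres in each of them form a clique.
\qed
\end{proof}

The \emph{intrinsic dimension} $\dim(H)$ of a graph $H$ is the least positive integer $D$ for which there is an injection $\varphi:V(H)\to\integers^D$ with $\|\varphi(x)-\varphi(y)\|_\infty\le1$ for all edges $xy$. Nothing further is required of non-adjacent pairs.

\begin{lemma}[Krauthgamer and Lee \cite{KL}]\label{lem:KL}
Let $\sigma\ge2$, and suppose that every ball of integer radius $r\ge2$ in $H$ has at most $r^\sigma$ vertices. Then $\dim(H)=O(\sigma\log\sigma)$. If in addition $H$ has no $K_t$ minor, then $\dim(H)\le C_t\sigma$, where $C_t$ depends only on $t$.
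\end{lemma}

A \emph{string graph} is an intersection graph of path-connected sets in the plane. Every graph of boxicity at most 2 is a string graph. In Theorem~\ref{thm:main}, the following result is needed only for $b=2$. A similar result was obtained independently in \cite{CCTZ}.

\begin{lemma}[Davies \cite{Davies}]\label{lem:davies}
There is a positive integer $K$ such that for every string graph $G$ there is a planar graph $G'$ on the same vertex set with
$\dist_G(u,v)/K\le\dist_{G'}(u,v)\le K\dist_G(u,v)$ for all $u,v$.
\end{lemma}

We also use the Chernoff--Hoeffding bounds, the Lov\'asz Local Lemma and the basic properties of the binary Shannon entropy $\Ent(\cdot)$; see \cite{AS}.

\section{Proof of the Upper Bound in Theorem \ref{thm:main}}\label{sec:upper}
Throughout this section, $\boxi(G)\le b$, $\rho(G)\le\rho$ and $\rho\ge1$. The plan is to cut $G$ into parts of small radius and to place the parts in a grid. The grid separates most pairs, and the box representation is used for the rest.

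\subsection{Vertex Labelling and the Coordinates}
The coordinates in the next lemma keep just one endpoint of each interval, as in \cite{AC}. The special case of a proper vertex colouring appears in \cite{CMR}.

\begin{lemma}\label{lem:label}
Suppose that $V$ is partitioned into parts of independence number at most $a$, and that each part has one of $q$ colours. Then $2b\ceil{\log(aq)}$ coordinates suffice to separate all non-adjacent pairs which lie in a common part or in parts of different colours.
\end{lemma}
\begin{proof}
Let $I$ be one of the $b$ interval graphs given by Lemma~\ref{lem:roberts}, represented by intervals $[l(v),r(v)]\subseteq[0,1]$. Each part has independence number at most $a$ in $I$. Since interval graphs are perfect, it splits into at most $a$ cliques of $I$. Label a vertex by the colour of its part and the number of its clique within that part. Write each label as a string of $\ceil{\log(aq)}$ bits followed by the complementary string. For each position $i$, put
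\[
\Pi_i(v)=\begin{cases}
r(v)-1, & \text{if the $i$th bit of $v$ is }0,\\
l(v), & \text{if the $i$th bit of $v$ is }1.
\end{cases}
\]
The interval $[\Pi_i(v),\Pi_i(v)+1]$ contains $[l(v),r(v)]$, so $\Pi_i$ is a coordinate.

Let $u,v$ be a pair as in the statement which is non-adjacent in $I$, say with $r(u)<l(v)$. Their labels differ, so in some position $i$ the bit of $u$ is 0 and the bit of $v$ is 1. Then $\Pi_i(v)-\Pi_i(u)=l(v)-r(u)+1>1$. Repeating this for all $b$ interval graphs proves the lemma.
\qed
\end{proof}

\begin{lemma}\label{lem:grid}
Suppose that $V$ is partitioned into parts of independence number at most $a$. Let $L$ be a positive integer, and let $\varphi$ be an injection from the set of parts to $\integers^D$ such that $\|\varphi(P)-\varphi(Q)\|_\infty\le L$ whenever an edge joins $P$ and $Q$. Then
\[
\cub(G)\le D+2b\ceil{\log a+D\log(L+1)}.
\]
\end{lemma}
\begin{proof}
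The $D$ components of $\varphi/L$, regarded as functions on $V$, are coordinates. If they do not separate the vertices of two distinct parts $P$ and $Q$, then $0<\|\varphi(P)-\varphi(Q)\|_\infty\le L$. Hence $\varphi(P)\not\equiv\varphi(Q)\pmod{L+1}$. Now apply Lemma~\ref{lem:label}, with the $(L+1)^D$ residue classes as colours.
\qed
\end{proof}

\subsection{Cubicity and the Intrinsic Dimension}\label{sec:star}
Choose a maximal independent set $X$ of $G$, and assign each vertex outside $X$ to one of its neighbours in $X$. For $x\in X$, let the part $P_x$ consist of $x$ and the vertices assigned to it. Its independence number is at most $\psi\le2^\rho$. Let $H$ be the graph on $X$ in which distinct $x,y$ are adjacent when an edge of $G$ joins $P_x$ and $P_y$. We call $H$ a \emph{star contraction} of $G$. It is a minor of $G$.

\begin{observation}\label{obs:growth}
A ball of radius $r\ge1$ in $H$ has at most $(6r)^\rho$ vertices. Hence Lemma~\ref{lem:KL} applies to $H$ with $\sigma=4\rho$.
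\end{observation}
\begin{proof}
Adjacent vertices of $H$ are at distance at most 3 in $G$. So $B_H(x,r)$ is an independent set of $G$ contained in $B_G(x,3r)$. Finally, $6r\le r^4$ for $r\ge2$.
\qed
\end{proof}

\begin{theorem}\label{thm:dim}
Let $G$ have boxicity $b$, chromatic number $\chi$ and claw number $\psi$. Let $H$ be any star contraction of $G$, and put $\delta=\dim(H)+\ceil{\log\psi}$. Then
\[
\max\{b,\delta/4\}\le\cub(G)\le\min\bigl\{(2b+1)\delta,\ 2b\ceil{\log\chi}+(\chi+1)\delta\bigr\}.
\]
Thus $\cub(G)=\Theta(b+\delta)$ in every class of bounded boxicity or bounded chromatic number.
\end{theorem}
\begin{proof}
Let $d=\cub(G)$, and let $f:V\to\reals^d$ give the centres in a cube representation. Floors of vectors are taken componentwise. Since $X$ is independent, $\floor{f}$ is injective on $X$. So is the map
\[
x\longmapsto\bigl(\floor{f(x)/3},\ \floor{f(x)}\bmod3\bigr).
\]
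Write each residue modulo 3 as two bits. We obtain an injection $X\to\integers^{3d}$ whose components change by at most 1 along each edge of $H$. Thus $\dim(H)\le3d$. Also $\ceil{\log\psi}\le d$ by Lemma~\ref{lem:volume}, and the lower bound follows.

Now let $D=\dim(H)$, with the corresponding injection $\varphi:X\to\integers^D$. Lemma~\ref{lem:grid} with $L=1$ and $a=\psi$ gives the first upper bound.

For the second, fix a proper $\chi$-colouring of $G$. By Lemma~\ref{lem:label} with singleton parts, $2b\ceil{\log\chi}$ coordinates separate all non-adjacent pairs of different colours. Add the $D$ coordinates given by $\varphi$. For a colour class $S$, label each $v\in S\cap P_x$ by $\varphi(x)\bmod2$ and by its number within $S\cap P_x$. These labels have $\delta$ bits, and two vertices of $S$ not separated by $\varphi$ have different labels. For each bit position, take the coordinate which is $0$ outside $S$ and is $1$ or $-1$ on $S$ according to that bit. These $\chi\delta$ coordinates separate the remaining pairs.
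\qed
\end{proof}

\subsection{The Case $b\le2$}
This case follows from a bound for all string graphs.

\begin{lemma}\label{lem:string}
If $G$ is a string graph, then $\cub(G)=O(b\rho)$.
\end{lemma}
\begin{proof}
Take $G'$ and $K$ from Lemma~\ref{lem:davies}. Let $X'$ be a maximal set of vertices whose pairwise distances in $G'$ exceed $K$. It is independent in $G$. Assign every vertex to a nearest member of $X'$ in $G'$, breaking ties by a fixed order on $X'$. The resulting parts are connected in $G'$ and have radius at most $K$ there. Contracting them in $G'$ gives a planar graph $H'$ on $X'$.

Adjacent vertices of $H'$ are at distance at most $K(2K+1)\le3K^2$ in $G$. So a ball of radius $r$ in $H'$ has at most $(6K^2r)^\rho$ vertices, and Lemma~\ref{lem:KL} gives $\dim(H')=O(\rho)$. Each part lies in a ball of radius $K^2$ in $G$, so its independence number is at most $(2K^2)^\rho$. The ends of an edge of $G$ lie in parts at distance at most $K$ in $H'$. Lemma~\ref{lem:grid} with $L=K$ now gives the result.
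\qed
\end{proof}

\subsection{The Case $b\ge3$}
Put $\lambda=2+\rho/\log b$. Let $H$ be a star contraction of $G$, let $D=\dim(H)$, and let $\varphi:X\to\integers^D$ be the corresponding injection. By Observation~\ref{obs:growth}, $D=O(\rho\log(2\rho))$. Theorem~\ref{thm:dim} therefore gives
\begin{equation}\label{eq:basic}
\cub(G)=O(b\rho\log(2\rho)).
\end{equation}
If $\log b\le\sqrt\rho$, then $\lambda\ge2+\sqrt\rho$ and (\ref{eq:basic}) is the required bound. So assume that $\rho<\log^2b$. Define
\[
s=\ceil{100\lambda^2},\qquad M=(12(s+1))^\rho .
\]
Balls of radius $2s+2$ in $H$ have at most $M$ vertices. Since $s\ge400$, we have $\log(12(s+1))\le\sqrt s$. Hence $(2/s)\log M\le\rho/(5\lambda)\le(\log b)/5$, and in particular $M^{2/s}\le\sqrt b$.

Call a pair $\{x,y\}\subseteq X$ \emph{critical} if $\|\varphi(x)-\varphi(y)\|_\infty=1$ and $\dist_H(x,y)>2s+2$. Each vertex belongs to fewer than $3^D$ critical pairs. We separate these pairs with the random partitions of Calinescu, Karloff and Rabani \cite{CKR}, estimated in the manner of Mendel and Naor \cite{MN}. As in \cite{KL}, the Local Lemma removes the dependence on $|V|$.

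\begin{lemma}\label{lem:critical}
There are $O(b)$ coordinates for $H$ which separate all critical pairs.
\end{lemma}
\begin{proof}
All balls in this proof are taken in $H$. For every $y\in X$,
\[
\prod_{r=1}^{s}\frac{|B(y,r+1)|}{|B(y,r-1)|}\le|B(y,s)|\,|B(y,s+1)|\le M^2 .
\]
So there is $r_y\in\{1,\ldots,s\}$ with $|B(y,r_y+1)|\le\sqrt b\,|B(y,r_y-1)|$.

In a \emph{trial of radius $r$}, every vertex of $H$ receives a uniform priority in $[0,1]$ and a uniform sign, all independently. Let $c(z)$ be the vertex of least priority in $B(z,r)$. Let $A$ be the set of all $z$ for which $c(z)$ has negative sign. The trial produces the coordinate $g(z)=\min\{2,\dist_H(z,A)\}$.

Fix a critical pair $\{x,y\}$, with its ends named arbitrarily. Call a trial of radius $r=r_y$ \emph{successful} for this pair if
\begin{enumerate}
\item the vertex $z$ of least priority in $B(y,r+1)$ lies in $B(y,r-1)$ and has positive sign, and
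\item $c(x)$ has negative sign.
\end{enumerate}
In that case every $y'\in B(y,1)$ satisfies $z\in B(y',r)\subseteq B(y,r+1)$, so $c(y')=z$. Hence $g(y)=2$, while $g(x)=0$. Success depends only on the choices in the disjoint balls $B(x,s+1)$ and $B(y,s+1)$, and it has probability at least $1/(4\sqrt b)$.

Perform $T=\ceil{4\sqrt b\,(1+\ln(2M3^D))}$ independent trials of each radius $1,\ldots,s$. The event that a given critical pair has no successful trial has probability at most $1/(2eM3^D)$. Two such events involve a common random choice only if an end of one pair is within distance $2s+2$ of an end of the other. For a given pair this holds for at most $2M3^D$ pairs, itself included. By the Local Lemma, with positive probability every critical pair has a successful trial.

Since $\rho<\log^2b$, each of $s$, $D$ and $\log M$ is bounded by a fixed polynomial in $\log b$. So the number of coordinates is $sT=O(b)$.
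\qed
\end{proof}

A coordinate for $H$ gives a coordinate for $G$ which is constant on each part. Use the $D=O(b)$ components of $\varphi$ and the coordinates of Lemma~\ref{lem:critical}. Together they separate $P_x$ from $P_y$ whenever $\dist_H(x,y)>2s+2$. Next, colour the parts greedily with at most $M$ colours so that distinct parts within distance $2s+2$ in $H$ have different colours. By Lemma~\ref{lem:label}, all remaining non-adjacent pairs are separated by a further
\[
2b\ceil{\log(2^\rho M)}=O(b\rho\log\lambda)
\]
coordinates. This proves the upper bound in Theorem~\ref{thm:main}.

We close the section with two consequences.

\begin{corollary}\label{cor:minor}
For every $t$ there is a constant $C'_t$ such that every graph $G$ without a $K_t$ minor satisfies
$\rho(G)\le\cub(G)\le C'_t\max\{1,\rho(G)\}$.
\end{corollary}
\begin{proof}
Put $\rho=\max\{1,\rho(G)\}$. A star contraction $H$ of $G$ has no $K_t$ minor, so $\dim(H)\le4C_t\rho$ by Observation~\ref{obs:growth}. Also $\log\psi\le\rho$, and $\boxi(G)=O(t^2\log t)$ by \cite{EW}. Apply Theorem~\ref{thm:dim} and Lemma~\ref{lem:volume}.
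\qed
\end{proof}

\begin{corollary}\label{cor:approx}
Given a graph $G$, one can compute in polynomial time a positive integer $\tau\le\cub(G)$ such that $\cub(G)=O(\boxi(G)\,\tau\log(2\tau))$. Moreover, $\cub(G)=O(\tau)$ for graphs of boxicity at most $2$, and for the graphs of any fixed proper minor-closed class.
\end{corollary}
\begin{proof}
The Lov\'asz theta function lies between the independence number and the clique cover number, and it can be computed to within $1/3$ in polynomial time \cite{GLS}. Apply it to $G[B(v,r)]$ and round to the nearest integer. The result $k(v,r)$ still lies between these two numbers. Let $\tau$ be the least positive integer with $k(v,r)\le(2r)^\tau$ for all $v$ and all $1\le r\le|V|$. Then $\rho(G)\le\tau$, and $\tau\le\cub(G)$ by Lemma~\ref{lem:volume}. Now use (\ref{eq:basic}), Lemma~\ref{lem:string} and Corollary~\ref{cor:minor}.
\qed
\end{proof}

This algorithm needs no box representation as input. It estimates the value of the cubicity and does not output the cubes.

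\section{Proof of the Lower Bound in Theorem \ref{thm:main}}\label{sec:lower}
Every graph satisfies $\rho(G)\le\log\alpha$. So the examples of Lemma~\ref{lem:roberts}, with $k=\floor\rho$, give
\begin{equation}\label{eq:easy}
F(b,\rho)\ge b\floor\rho .
\end{equation}
This settles the case $b\le2$. For $b\ge3$ we must gain a logarithmic factor.

In a complete multipartite graph, one coordinate can separate pairs in only one part. We construct a sparse graph, made of layers, with a similar property: one coordinate carries only $O(1)$ bits of information, summed over all layers. Sparseness will keep the growth rate small. With two layers the argument is an analogue of the expander lower bound in \cite{KL}. The main point is to make the costs of many layers add up.

\subsection{Defining the Graph}
Let $m\ge1$ and $N\ge\max\{m,16\}$ be integers. Put
\[
\varepsilon=\frac1{2m^4\log N},\qquad w=\ceil{\frac{2(m+1)}{\varepsilon^2}},\qquad n=Nw .
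\]
Then $\varepsilon\le1/8$ and $16\log^2N\le w\le17m^9\log^2N$. In particular $\log n=O(\log N)$.

The vertex set consists of disjoint \emph{layers} $V_0,\ldots,V_m$, each of size $n$. Every layer has its own $N$ \emph{rows} and $N$ \emph{columns}, together called its $2N$ \emph{lines}. Each vertex of $V_k$ is placed in one row and one column of $V_k$. It also \emph{chooses} one line of $V_j$ for each $j<k$, and it is joined to all vertices on the lines that it chooses. There are no other edges, so every layer is independent. The \emph{density} of a set $A$ in $V_k$ is $|A\cap V_k|/n$.

\begin{lemma}\label{lem:random}
The placements and choices can be made so that the following hold.
\begin{description}
\item[(P1)] For every set $S$ of rows and every set $T$ of columns of a layer, the vertices with row in $S$ and column in $T$ have density within $\varepsilon$ of $|S||T|/N^2$.
\item[(P2)] Let $k\ge1$, and let $L_j$ be a set of lines of $V_j$ for each $j<k$. The vertices of $V_k$ which choose no line in $\bigcup_{j<k}L_j$ have density at most
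$\prod_{j<k}\bigl(1-|L_j|/(2N)\bigr)+\varepsilon$.
\item[(P3)] Every line contains between $1$ and $2w$ vertices. Every line of $V_0,\ldots,V_{m-1}$ is chosen by between $1$ and $mw$ vertices.
\end{description}
\end{lemma}
\begin{proof}
Make all placements and choices uniformly and independently. Properties (P1) and (P2) consist of at most $(3m+2)4^{mN}$ one-sided inequalities. By Hoeffding's bound, each fails with probability at most $e^{-2\varepsilon^2n}\le e^{-4(m+1)N}$. The total failure probability is less than $1/2$.

The number of vertices on a line is binomial with mean $w$. For a line of $V_0,\ldots,V_{m-1}$, the number of vertices choosing it is binomial with mean between $w/2$ and $mw/2$. By Chernoff's bound, (P3) fails for a given line with probability at most $4e^{-w/6}$. There are at most $4N^2$ lines, and $16N^2e^{-w/6}<1/2$.
\qed
\end{proof}

Fix a graph $G=G(m,N)$ with these properties. By (P3), its maximum degree is at most $4mw$.

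\subsection{Proof of $\boxi(G)\le4m-1$}
We give $4m-1$ interval supergraphs of $G$ whose intersection is $G$. In each of them, every vertex not mentioned receives the interval $[0,n+1]$.

Let $0\le j\le m-2$. Represent the vertices of $V_j$ by the points $1,\ldots,n$, so that each row occupies consecutive points. We define two interval graphs with these points. A vertex which chooses the row of $V_j$ occupying $\{a,\ldots,a'\}$ receives $[a,n+1]$ in the first graph and $[0,a']$ in the second. In each graph the intervals of the vertices outside $V_j$ have a common point, and all edges at $V_j$ are present. So both are supergraphs of $G$. Define two more graphs in the same way, using columns. Every non-edge with one end in $V_j$ and the other in $V_j\cup\cdots\cup V_m$ is missing from one of these four graphs.

Three further graphs take care of $V_{m-1}\cup V_m$. In the first, the vertices of $V_{m-1}$ are distinct points ordered by rows as above, and a vertex of $V_m$ choosing the row $\{a,\ldots,a'\}$ receives $[a,a']$. The second does the same for columns. In the third, the vertices of $V_m$ are the points $1,\ldots,n$. These are supergraphs of $G$, because both layers are independent. Every non-edge inside $V_{m-1}\cup V_m$ is missing from one of them. In all we have used $4(m-1)+3$ graphs.

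\subsection{Proof of $\cub(G)=\Omega(m\log N)$}
\begin{lemma}\label{lem:entropy}
There is an absolute constant $C$ with the following property. For every coordinate $\Pi$ for $G$ there are functions $Y_k$ on $V_k$, $1\le k\le m$, such that $Y_k(u)\ne Y_k(v)$ whenever $\Pi$ separates $u,v\in V_k$, and
\[
\sum_{k=1}^m\Ent(Y_k)\le C .
\]
Here $Y_k$ is evaluated at a uniformly random vertex of $V_k$.
\end{lemma}
\begin{proof}
We first show that $\Pi$ is almost confined to a bounded interval.

\begin{clm}\label{clm:tail}
There is $c\in\reals$ such that, for every $k\ge1$, the vertices with $|\Pi(v)-c|>9$ have density at most $4\varepsilon$ in $V_k$.
\end{clm}
\begin{proof}
Define the \emph{value} of a line of $V_0$ as the value of $\Pi$ at some fixed vertex on it. At a vertex choosing the line, $\Pi$ is within 1 of this value. Such a vertex exists by (P3), so at every vertex on the line $\Pi$ is within 2 of this value. Hence a row and a column with a common vertex have values differing by at most 4.

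Let $c$ be a median of the row values. The columns of value above $c+4$ meet none of the at least $N/2$ rows of value at most $c$. By (P1) there are at most $2\varepsilon N$ such columns. The same holds for the columns of value below $c-4$. So all but $4\varepsilon N\le N/2$ columns have values in $[c-4,c+4]$. A row with value outside $[c-8,c+8]$ meets none of these columns. By (P1) again, there are at most $2\varepsilon N$ such rows.

Let $L_0$ be the set of lines of $V_0$ with values in $[c-8,c+8]$. We have shown that $|L_0|/(2N)\ge1-3\varepsilon$. A vertex choosing a line of $L_0$ has $|\Pi(v)-c|\le9$. Apply (P2), with all other $L_j$ empty.
\hfill$\blacksquare$
\end{proof}

For $1\le k\le m$, let $p_k$ be the minimum, over all real $t$, of the density in $V_k$ of the vertices with $\Pi(v)\notin[t,t+1]$. The next claim is the reason for using both rows and columns: a set of density $p$ must meet a fraction of at least about $\sqrt p$ of the lines, rather than just $p$.

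\begin{clm}\label{clm:sum}
$\sum_{k=1}^mp_k^{3/4}\le20$.
\end{clm}
\begin{proof}
Put $S_k=\sum_{j=1}^k\sqrt{p_j}$, with $S_0=0$. We show that
\begin{equation}\label{eq:decay}
p_k\le4e^{-S_{k-1}/2}+2\varepsilon .
\end{equation}
We may assume $p_k>0$. Let $t$ be the least real number for which $A=\{v\in V:\Pi(v)\le t\}$ has density at least $p_k/2$ in $V_k$. The vertices with $\Pi(v)<t$ have density less than $p_k/2$ in $V_k$. So, by the definition of $p_k$, the set $B=\{v\in V:\Pi(v)>t+1\}$ also has density at least $p_k/2$ in $V_k$. No edge joins $A$ and $B$.

For $1\le j<k$, let $x_j$ and $y_j$ be the fractions of the $2N$ lines of $V_j$ which meet $A$ and $B$, respectively. If $A$ meets $a$ rows and $a'$ columns of $V_j$, then $aa'/N^2\le x_j^2$. So by (P1) the density of $A$ in $V_j$ is at most $x_j^2+\varepsilon$. Likewise the density of $B$ is at most $y_j^2+\varepsilon$. The density of $A\cup B$ in $V_j$ is at least $p_j$, and therefore
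\[
\sqrt{p_j}\le x_j+y_j+\sqrt{2\varepsilon}.
\]
Since $m\sqrt{2\varepsilon}\le1$, one of $\sum_jx_j$ and $\sum_jy_j$ is at least $(S_{k-1}-1)/2$.

A vertex of $B\cap V_k$ chooses no line meeting $A$, and a vertex of $A\cap V_k$ chooses no line meeting $B$. Applying (P2) to both statements, with $L_0=\varnothing$, we get
\[
\frac{p_k}2\le\min\left\{e^{-\sum_jx_j},\,e^{-\sum_jy_j}\right\}+\varepsilon\le e^{1/2}e^{-S_{k-1}/2}+\varepsilon .
\]
This proves (\ref{eq:decay}).

Take fourth roots in (\ref{eq:decay}) and multiply by $\sqrt{p_k}\le1$. As $(2\varepsilon)^{1/4}\le1/m$, we obtain
\[
p_k^{3/4}\le2\sqrt{p_k}\,e^{-S_{k-1}/8}+\frac1m\le2e^{1/8}\int_{S_{k-1}}^{S_k}e^{-z/8}\,dz+\frac1m .
\]
The sum over $k$ is at most $16e^{1/8}+1<20$.
\hfill$\blacksquare$
\end{proof}

Now let $[t_k,t_k+1]$ be an interval attaining $p_k$. For $v\in V_k$, put $Y_k(v)=*$ if $\Pi(v)$ lies in this interval, and $Y_k(v)=\floor{\Pi(v)}$ otherwise. Vertices with the same value of $Y_k$ are not separated by $\Pi$.

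To bound the entropy, first reveal whether $Y_k=*$. This has entropy at most $p_k\log(e/p_k)$, read as 0 when $p_k=0$. If $Y_k\ne*$, reveal whether $|\Pi(v)-c|\le9$. There are at most 19 possible values of $Y_k$ if this holds, and at most $n$ otherwise. By Claim~\ref{clm:tail},
\[
\Ent(Y_k)\le p_k\log\frac e{p_k}+p_k(1+\log19)+4\varepsilon\log n=O\bigl(p_k^{3/4}\bigr)+4\varepsilon\log n .
\]
Since $4m\varepsilon\log n=O(1)$, the lemma follows from Claim~\ref{clm:sum}.
\qed
\end{proof}

Suppose that coordinates $\Pi_1,\ldots,\Pi_d$ separate all non-adjacent pairs of $G$. Let $Y_{k,i}$ be the functions given by Lemma~\ref{lem:entropy} for $\Pi_i$. As $V_k$ is independent, the map $(Y_{k,1},\ldots,Y_{k,d})$ is injective on $V_k$, so its entropy is $\log n$. By subadditivity,
\[
m\log n\le\sum_{i=1}^d\sum_{k=1}^m\Ent(Y_{k,i})\le Cd .
\]
Hence $\cub(G)\ge(m\log N)/C$.

\subsection{Choosing the Parameters}
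Let $b\ge3$, $\rho\ge1$ and $\lambda=2+\rho/\log b$. By (\ref{eq:easy}), we may assume that $\lambda$ exceeds a sufficiently large absolute constant. Put
\[
m=\floor{\frac{b+1}4},\qquad N=2^{\floor{(\rho\log\lambda)/8}} .
\]
Since $\rho=(\lambda-2)\log b$ and $\lambda$ is large, we have $\log N\ge\lambda\log b$. In particular $N\ge\max\{m,16\}$. Also $m\ge b/6$. So the graph $G=G(m,N)$ satisfies
\[
\boxi(G)\le b,\qquad\cub(G)=\Omega(m\log N)=\Omega(b\rho\log\lambda).
\]

It remains to check that $\rho(G)\le\rho$. Put $\nu=\log(4mw+1)=O(\log b+\log\log N)$. From $\log N\ge\lambda\log b\ge\lambda$ we get $\nu/\log N=O((\log\lambda)/\lambda)$. Hence $\nu\le\lambda^{-1/2}\log N$, as $\lambda$ is large. It follows that $\log|V|\le\log N+\nu\le2\log N$. There are two cases.
\begin{enumerate}
\item If $r\ge\lambda^{1/4}$, then
\[
\frac{\log\alpha_r(G)}{\log(2r)}\le\frac{\log|V|}{(\log\lambda)/4}\le\frac{8\log N}{\log\lambda}\le\rho .
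\]
\item If $1\le r<\lambda^{1/4}$, then the degree bound gives $\alpha_r(G)\le(4mw+1)^r$. So
\[
\frac{\log\alpha_r(G)}{\log(2r)}\le r\nu\le\lambda^{-1/4}\log N\le\frac{8\log N}{\log\lambda}\le\rho .
\]
\end{enumerate}
Thus $F(b,\rho)=\Omega(b\rho\log\lambda)$, and the proof of Theorem~\ref{thm:main} is complete.
\qed

\end{document}
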